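# The homology of the fixed points of $BP_{\mathbb R}\langle m\rangle$ at every height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 homology of $BP_{\mathbb R}\langle m\rangle^{C_2}$ for every $m$, and in every $RO(C_2)$-degree, as an extension of two explicit comodules. We also determine every differential in the homological slice spectral sequence of Carrick, Hill and Ravenel. There is a new family of long differentials, which disproves their collapse conjecture and corrects their computation at height 3.

## 1. Introduction

Spectra are 2-local and homology has $\mathbb F_2$ coefficients. Write $X_m=BP_{\mathbb R}\langle m\rangle$, $X_\infty=BP_{\mathbb R}$ and $c_i=2^i-1$. Let $A_*$ be the dual Steenrod algebra, with Milnor generators $\xi_i$ and conjugates $\zeta_i$. Put
$$P_m=A_*\square_{A(m)_*}\mathbb F_2=\mathbb F_2[\zeta_1^{2^{m+1}},\zeta_2^{2^m},\dots,\zeta_{m+1}^2,\zeta_{m+2},\dots].$$
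For $m=\infty$ we take $A(\infty)_*=A_*$ and $P_\infty=\mathbb F_2$.

### Previous results

Carrick, Hill and Ravenel [CHR] introduced the homological slice spectral sequence (HSSS) of the $\mathbb R$-motivic spectrum $BPGL\langle m\rangle$. In weight zero it converges to $H_*X_m^{C_2}$.

- For all $m$, they showed that the edge homomorphism has image $P_m$, and they found differentials $d_{2^{k+1}-1}$ for $1\le k\le m$ (Theorems 1.5 and 1.7).
- They conjectured that these generate all differentials, and in particular that the HSSS collapses at $E_{2^{m+1}}$ (Conjecture 1.8).
- They computed $H_*X_m^{C_2}$ for $m\le2$ and gave a machine-assisted answer for $E_\infty$ at $m=3$ (Theorems 1.9 and 1.11).
- Correcting Hu and Kriz [HK2], they described $H_*BP_{\mathbb R}^{C_2}$ in terms of a cokernel.

Since then, Carrick and Hill have studied the $MU$-homology of these spectra [CH1] and proved that $H^*X_m^{C_2}$ is finitely presented over the Steenrod algebra [CH2]. Carrick [C] has treated a $C_4$-analogue at height 2. I know of no computation of $H_*X_m^{C_2}$ for any finite $m\ge4$, and no earlier resolution of the conjecture.

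### New results

For a $C_2$-spectrum $X$ put
$$\mathbb H_{d,n}(X)=H_d\big((S^{n\sigma}\wedge X)^{C_2}\big)=\pi^{C_2}_{d-n\sigma}(\mathrm{inf}\,H\mathbb F_2\wedge X).$$
We call $d$ the *degree* and $n$ the *twist*, and write $(-)_n$ for the part of twist $n$. In the grading of [CHR], the stem is $d-n$ and the weight is $-n$.

Let $x_i$ have degree $c_i$ and twist 1. Define an $A(m)_*$-comodule algebra
$$B_m=\frac{\mathbb F_2[x_0,x_1,\dots,x_{m+1}]}{(x_2^{2^m},x_3^{2^{m-1}},\dots,x_{m+1}^2)},\qquad \psi(x_k)=\sum_{i=0}^k\xi_{k-i}^{2^i}\otimes x_i, \tag{1}$$
with $B_\infty=\mathbb F_2[x_0,x_1,\dots]$. Call a monomial $x^I$ in $x_2,x_3,\dots$ *reduced* if it is a nonzero monomial of $B_m$. Put
$$\Lambda_m=\Sigma^{-1}B_m/(x_0^\infty,x_1^\infty).$$
A basis of $\Lambda_m$ is given by the elements $x_0^{-i}x_1^{-j}x^I$ with $i,j\ge1$ and $x^I$ reduced, with degrees lowered by one. The coaction is given by (1) together with $\psi(x_1^{-1})=\sum_{i\geq 0}\xi_1^i\otimes x_0^ix_1^{-i-1}$.

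**Theorem A.** *For $0\le m\le\infty$ there is a short exact sequence of bigraded $A_*$-comodules*
$$0\to A_*\square_{A(m)_*}\Lambda_m\to\mathbb H(X_m)\to A_*\square_{A(m)_*}B_m\to0 .$$
*In twist zero it reads*
$$0\to A_*\square_{A(m)_*}(\Lambda_m)_0\to H_*X_m^{C_2}\to P_m\to0. \tag{2}$$
*For finite $m$, put $\ell_m=2^{m+1}-m-4$ and $b_m=(2m-3)2^{m+1}+m+4$. Then $(\Lambda_m)_0$ is the $b_m$-fold suspension of the dual of $(B_m)_{\ell_m}$, and its dimension is*
$$g_m=1+2^{m(m+1)/2-1}\,\ell_m .$$

Thus $g_m=0,0,9,289,12289$ for $m=0,\dots,4$. This number is the arithmetic genus of the complete intersection curve $\operatorname{Proj}B_m\subset\mathbb P^{m+1}$. For $m=2$ the nine classes lie in degrees $4,6,7,8,10,11,12,13,14$, in agreement with [CHR].

**Theorem B.** *Let $1\le m<\infty$. Theorem 5.3 below gives every differential in the motivic HSSS of $BPGL\langle m\rangle$, in all weights, and in the $RO(C_2)$-graded HSSS of $X_m$. In the motivic HSSS, $d_r\neq0$ if and only if*
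$$r=2^{k+1}-1\quad(1\le k\le m)\qquad\text{or}\qquad r=2^{k+2}-2^{j+1}-1\quad(1\le j<k\le m).$$
*For $m\ge3$, the last nonzero differential in weight zero is $d_{2^{m+2}-9}$. Hence [CHR, Conjecture 1.8] is false for every $m\ge2$, and it is false in weight zero for every $m\ge3$.*

In particular there is a nonzero $d_{23}$ in weight zero at height 3, so [CHR, Theorem 1.11] needs correction. See Example 5.6.

**Theorem C.** *For $3\le m<\infty$ the sequence (2) does not split as a sequence of comodules. Moreover, $H_*X_m^{C_2}$ is not of the form $A_*\square_{A(m)_*}M$ for any $A(m)_*$-comodule $M$.*

So the form of the answer found in [CHR] for $m\le2$ does not persist. We prove that the extension class of (2) is nonzero, but we do not give a cocycle for it.

**Corollary D.** *In $\mathbb H(BP_{\mathbb R})$ we have $\bar v_i\ne0$ and $\bar v_i\bar v_j=0$ for all $i,j\ge1$.*

Previously it was known that $\bar v_i^{2^i}=0$, and this exponent was expected to be minimal [CHR, Proposition 6.1 and Remark 6.2].

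The use of isotropy separation for this problem goes back to [HK2] and [CHR], and the classes $x_i$ appear in [CHR]. The new step is to identify the isotropy separation sequence with a Čech complex for the ideal $(x_0,x_1)$.

### Standard inputs

Let $\rho=1+\sigma$ and let $\Phi$ denote geometric fixed points. We form $X_m$ as the $MU_{\mathbb R}$-module quotient of $MU_{\mathbb R}$ by the polynomial generators other than $\bar v_1,\dots,\bar v_m$. Put $\bar v_0=2$ and $X_{-1}=H\underline{\mathbb F}_2$. We use the following facts from [HK1] and [HHR].

**(F1)** We have $X_0=H\underline{\mathbb Z}_{(2)}$, and for $k\geq0$ there are cofibre sequences of $MU_{\mathbb R}$-modules
$$\Sigma^{c_k\rho}X_k\xrightarrow{\bar v_k}X_k\to X_{k-1}.$$
Also $\Phi MU_{\mathbb R}=MO$ and $\Phi BP_{\mathbb R}=H\mathbb F_2$.

**(F2)** Let $a=a_\sigma$ and $u=u_\sigma$, of bidegrees $(0,1)$ and $(1,1)$. The map $\tilde EC_2\wedge X_{-1}\to\Sigma EC_{2+}\wedge X_{-1}$ induces on homotopy the evident map
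$$\mathbb F_2[a^{\pm1},u]\to\mathbb F_2[a,u^{\pm1}]/a^\infty .$$
Here $M/a^\infty$ means $M[a^{-1}]/M$. The class $a$ is called $\rho$ in [CHR].

**(F3)** The odd slices of $X_m$ vanish. Its $2t$-slice is a wedge of copies of $\Sigma^{t\rho}X_0$, indexed by the monomials in $\bar v_1,\dots,\bar v_m$ of degree $t\rho$. This description is compatible with multiplication by the $\bar v_i$ and with the quotient maps. Suspension by $\rho$ shifts the slice filtration by 2.

We also use Wilson's calculation [W] that $H_*BP\langle m\rangle=\mathbb F_2[\zeta_1^2,\dots,\zeta_{m+1}^2,\zeta_{m+2},\dots]$.

Finally, $A_*$ is free over $P_m$, with basis the Milnor monomials that are nonzero in $A(m)_*=A_*/P_m^+A_*$. Faithfully flat descent [T, Theorem 1] therefore gives:

**(F4)** The functor $M\mapsto M/P_m^+M$ is an equivalence from $P_m$-modules in $A_*$-comodules to $A(m)_*$-comodules. Its inverse is $A_*\square_{A(m)_*}(-)$.

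## 2. The rings $R_m$

Let $R_{-1}=A_*[a,u]$, with $a$ and $u$ primitive. In this ring put
$$x_0=a,\qquad x_i=a\xi_i+u\xi_{i-1}^2\quad(i\ge1).$$
These elements satisfy the coaction formula in (1). The conjugation formula in $A_*$ gives
$$\sum_{i=0}^kx_i\zeta_{k-i}^{2^i}=0\qquad(k\ge2). \tag{3}$$
For $0\le m\le\infty$, let $R_m\subset R_{-1}$ be the subring generated by $P_m$ and all the $x_i$. It is a subcomodule. Put $y=u/a$.

**Lemma 2.1.**

1. *$R_m$ is free over the polynomial ring $P_m[x_0,x_1]$ on the reduced monomials, and $R_m/P_m^+R_m=B_m$.*
2. *The map $R_m/a\to R_{-1}/a=A_*[u]$ is injective. It identifies $R_m[x_1^{-1}]/a$ with $H_*BP\langle m\rangle[u^{\pm1}]$.*
3. *$R_m[a^{-1}]$ is polynomial over $\mathbb F_2[a^{\pm1}]$ on $y^{2^{m+1}},x_1,x_2,\dots$. The first generator is omitted if $m=\infty$.*

*Proof.* For $k\ge2$, raise (3) to the power $q=2^{\max(m+2-k,0)}$. This gives
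$$x_k^q=\sum_{i<k}x_i^q\,\zeta_{k-i}^{2^iq},$$
and the coefficients $\zeta_{k-i}^{2^iq}$ lie in $P_m^+$. So the reduced monomials span $R_m$ over $P_m[x_0,x_1]$. For $m=\infty$ this is trivially true.

Modulo $a$ we have $x_1=u$ and $x_i=u\xi_{i-1}^2$. Up to powers of $u$, the reduced monomials therefore become distinct members of the Milnor basis of $A_*$ over $P_m$. Hence the elements $x_1^jx^I$ are $P_m$-linearly independent in $R_{-1}/a$.

This proves the injectivity in part 2. It also proves freeness, since any relation can be divided by the largest possible power of $a$ and then reduced modulo $a$. The displayed relations now identify $R_m/P_m^+R_m$ with $B_m$. The image of $R_m[x_1^{-1}]/a$ is generated by $P_m$, $u^{\pm1}$ and the $\xi_i^2$, which finishes part 2.

For part 3, put $\xi_i'=x_i/a=\xi_i+y\xi_{i-1}^2$. This change of variables is triangular, so $R_{-1}[a^{-1}]$ is polynomial over $\mathbb F_2[a^{\pm1}]$ on $y,\xi_1',\xi_2',\dots$.

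Write $\xi(s)=\sum\xi_is^{2^i}$, and similarly for other sequences. Let $\zeta'(s)$ be the compositional inverse of $\xi'(s)=\xi(s)+y\xi(s)^2$. Then $\zeta(s)=\zeta'(s+ys^2)$, that is,
$$\zeta_j=\zeta_j'+\zeta'_{j-1}y^{2^{j-1}}. \tag{4}$$
Hence $P_m\subset\mathbb F_2[y^{2^{m+1}},\xi_1',\xi_2',\dots]$. Conversely, $y^{2^{m+1}}=(\zeta_1+\xi_1')^{2^{m+1}}$ lies in $R_m[a^{-1}]$. ∎

Put $L_m=\Sigma^{-1}R_m/(x_0^\infty,x_1^\infty)$. By Lemma 2.1 and (F4),
$$R_m\cong A_*\square_{A(m)_*}B_m,\qquad L_m\cong A_*\square_{A(m)_*}\Lambda_m. \tag{5}$$
Also $L_m$ is free over $P_m$ on the monomial basis of $\Lambda_m$.

Now let $m$ be finite and put
$$e_m=x_0^{-1}x_1^{-1}\prod_{i=2}^{m+1}x_i^{2^{m+2-i}-1}.$$
This element has twist $\ell_m$ and degree $b_m$. These are the largest twist and the largest degree that occur in $\Lambda_m$, and $e_m$ spans $(\Lambda_m)_{\ell_m}$. Multiplication gives a map of comodules
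$$(B_m)_{\ell_m-n}\otimes(\Lambda_m)_n\to\mathbb F_2\{e_m\}. \tag{6}$$
It is a perfect pairing, because the two monomial bases are dual to each other.

A reduced monomial of twist $w$ contributes $1-w$ to $\dim(B_m)_0-\dim(\Lambda_m)_0$. There are $2^{m(m+1)/2}$ reduced monomials, and their mean twist is $(\ell_m+2)/2$. Since $\dim (B_m)_0=1$, it follows that $\dim(\Lambda_m)_0=g_m$.

## 3. The homology

Put
$$V_m=\mathbb H(\tilde EC_2\wedge X_m)=H_*(\Phi X_m)[a^{\pm1}],\qquad W_m=\mathbb H(\Sigma EC_{2+}\wedge X_m).$$
Isotropy separation gives a long exact sequence of comodules and of $\mathbb H(MU_{\mathbb R})$-modules:
$$\cdots\to\Sigma^{-1}W_m\to\mathbb H(X_m)\to V_m\xrightarrow{\ \partial\ }W_m\to\cdots. \tag{7}$$

The fixed points of an $H\underline{\mathbb F}_2$-module form an $H\mathbb F_2$-module. So (F2) identifies $\partial$ for $m=-1$ with the evident map
$$R_{-1}[a^{-1}]\to R_{-1}[u^{-1}]/a^\infty=R_{-1}[x_1^{-1}]/a^\infty .$$
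The last equality holds because $x_1\equiv u$ modulo $a$.

**Lemma 3.1.** *Each $x_i\in R_{-1}\subset\mathbb H(X_{-1})$ lifts to $\mathbb H(MU_{\mathbb R})$.*

*Proof.* Restrict the Real orientation $\mathbb{CP}^\infty\to\Sigma^\rho MU_{\mathbb R}$ to the fixed subspace $\mathbb{RP}^\infty$. We obtain maps
$$\Sigma^{-1}\mathbb{RP}^\infty\to(S^\sigma\wedge MU_{\mathbb R})^{C_2}\to(S^\sigma\wedge X_{-1})^{C_2}=H\mathbb F_2\{a,u\}.$$
The composite is a class $\alpha\, at+\beta\, ut^2$, where $t$ generates $H^1\mathbb{RP}^\infty$. Restriction to $\mathbb{RP}^1\subset\mathbb{CP}^1=S^\rho$ gives $\alpha=1$. The underlying class is the mod 2 Chern class of the complexified tautological line bundle, which is $t^2$. So $\beta=1$.

In homology, $t^j$ sends the generator of $H_N\mathbb{RP}^\infty$ to the coefficient of $s^N$ in $\xi(s)^j$. The generator of $H_{2^i}\mathbb{RP}^\infty$ therefore maps to $x_i$. ∎

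We fix these lifts and also call them $x_i$.

**Proposition 3.2.** *For $0\le m\le\infty$, the maps $V_m\to V_{-1}$ and $W_m\to W_{-1}$ are injective. Their images are $R_m[a^{-1}]$ and $R_m[x_1^{-1}]/a^\infty$.*

*Proof.* In each case we show that the image contains the stated subspace, and then compare dimensions in each bidegree.

*The case of $V_m$.* Multiplication by $\bar v_k$ is null on $\Phi X_k$. For $k=0$ this holds because $2=0$ in $\pi_0MO$. For $k\ge1$ the map is obtained by smashing over $MO$ with an $MO$-module map $\Sigma^{c_k}\Phi BP_{\mathbb R}\to\Phi BP_{\mathbb R}=H\mathbb F_2$, and that map is null by connectivity. So (F1) gives exact sequences
$$0\to\pi_*\Phi X_k\to\pi_*\Phi X_{k-1}\to\pi_{*-2^k}\Phi X_k\to0. \tag{8}$$
Starting from $\pi_*\Phi X_{-1}=\mathbb F_2[y]$, induction on Poincaré series gives $\pi_*\Phi X_m=\mathbb F_2[y^{2^{m+1}}]\subset\mathbb F_2[y]$. For $m=\infty$ we have $\pi_*\Phi X_m=\mathbb F_2$ by (F1).

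An $MO$-module is a wedge of suspensions of $H\mathbb F_2$. So, by Lemma 2.1(3), $V_m$ and $R_m[a^{-1}]$ have the same finite dimension in each bidegree. The image of $V_m$ contains the powers of $y^{2^{m+1}}$ and is closed under multiplication by $a^{\pm1}$ and the $x_i$. Hence it contains $R_m[a^{-1}]$, and the claim follows.

*The case of $W_m$.* By Lemma 2.1(2), $R_m[x_1^{-1}]/a^\infty$ embeds in $W_{-1}$. The underlying class of $x_1$ is $1\in H_0MU$, since the underlying class of $u+a\xi_1$ is 1. So multiplication by $x_1$ on $\mathrm{inf}\,H\mathbb F_2\wedge X_m$ is an underlying equivalence, and $x_1$ acts invertibly on $W_m$. The image of $W_m$ therefore contains
$$\bigcup_Nx_1^{-N}\partial\big(R_m[a^{-1}]\big)=R_m[x_1^{-1}]/a^\infty .$$

Let $p(q)$ be the Poincaré series of $H_*BP\langle m\rangle$. By Lemma 2.1(2), the twist $n$ part of this subspace has a filtration with quotients $H_*BP\langle m\rangle\cdot u^{n+i}a^{-i}$ for $i\ge1$. Its Poincaré series is thus $q^{n+1}p(q)/(1-q)$.

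On the other hand, $(W_m)_n=H_*\big(\Sigma(S^{n\sigma}\wedge X_m)_{hC_2}\big)$. The space $EC_2$ has one free cell in each dimension. The skeletal filtration therefore bounds the Poincaré series of $(W_m)_n$ above, coefficient by coefficient, by $q^{n+1}p(q)/(1-q)$. The claim follows. ∎

**Proof of Theorem A.** By Proposition 3.2, $\partial$ is the evident map $R_m[a^{-1}]\to R_m[x_1^{-1}]/a^\infty$, with the coactions inherited from the case $m=-1$. Since $R_m$ is free over $\mathbb F_2[a,x_1]$, the kernel of $\partial$ is $R_m$. Its cokernel is $\Sigma L_m$. So (7) gives
$$0\to L_m\to\mathbb H(X_m)\to R_m\to0. \tag{9}$$
Now apply (5), (6) and the dimension count at the end of Section 2. ∎

The submodule $L_m$ is both $a$-divisible and $a$-power torsion. So $L_m\cdot L_m=0$ whenever $X_m$ has a multiplication. For $m=\infty$ the unit splits (2). Thus $H_*BP_{\mathbb R}^{C_2}$ is the square-zero extension $\mathbb F_2\oplus(\Lambda_\infty)_0$ as a comodule algebra.

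**Proof of Theorem C.** We adapt the classical proof that $P_m$ is not the homology of a spectrum. For $m\geq3$, the Adams spectral sequence of the sphere has the differential $d_2h_{m+1}=h_0h_m^2\ne0$ [A]. Write $\operatorname{Ext}(M)=\operatorname{Ext}_{A_*}(\mathbb F_2,M)$ and $Y=X_m^{C_2}$. The unit $S^0\to Y$ and (2) give maps
$$\operatorname{Ext}(\mathbb F_2)\to\operatorname{Ext}(H_*Y)\to\operatorname{Ext}(P_m).$$

The comodule $P_m/\mathbb F_2$ begins in degree $2^{m+1}$, so $\operatorname{Ext}^{2,2^{m+1}+1}(P_m/\mathbb F_2)=0$. Hence $h_0h_m^2$ has nonzero image in $\operatorname{Ext}^{3,2^{m+1}+1}(P_m)$, and so also in $\operatorname{Ext}(H_*Y)$. By naturality of $d_2$, the image of $h_{m+1}$ in $\operatorname{Ext}(H_*Y)$ is nonzero.

But $h_{m+1}$ vanishes in $\operatorname{Ext}(P_m)$, where it is the coboundary of $\zeta_1^{2^{m+1}}$. So the unit $\mathbb F_2\to H_*Y$ does not extend to a comodule map $P_m\to H_*Y$.

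A splitting of (2) would be such an extension, because $H_0Y=\mathbb F_2$. An isomorphism $H_*Y\cong A_*\square_{A(m)_*}M$ would also give one, by applying $A_*\square_{A(m)_*}(-)$ to the adjoint $\mathbb F_2\to M$ of the unit. ∎

## 4. Passing between heights

Fix a finite $k\ge1$. By Lemma 2.1(3), $R_{k-1}[a^{-1}]$ is free over $R_k[a^{-1}]$ on $1$ and $y^{2^k}$. Define
$$D_k:R_{k-1}[a^{-1}]\to R_k[a^{-1}],\qquad D_k(r+r'y^{2^k})=a^{c_k}r'.$$
This map is surjective and $R_k$-linear, and it is a derivation of $R_{k-1}[a^{-1}]$. It lowers degree by $2^k$ and raises twist by $c_k$. It induces a surjection $D_k:L_{k-1}\to L_k$.

By (4),
$$D_k\big(\zeta_j^{2^{k+1-j}}\big)=f_{k,j}:=a^{c_k}(\zeta'_{j-1})^{2^{k+1-j}}\qquad(1\le j\le k+1). \tag{10}$$
These are the polynomials in the $x_i$ that appear in [CHR, Theorem 1.7].

Let $\delta_k:\mathbb H_{d,n}(X_{k-1})\to\mathbb H_{d-2^k,n+c_k}(X_k)$ be the boundary map of (F1). Let $\iota:L_k\to L_{k-1}$ be induced by the inclusion $R_k\subset R_{k-1}$.

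**Lemma 4.1.** *On both ends of (9), $\delta_k$ induces $D_k$. In particular $D_kR_{k-1}\subset R_k$. The kernel of $D_k$ on $R_{k-1}$ is $R_k$.*

*Proof.* On $V_{k-1}$, both $\delta_k$ and $D_k$ commute with $a^{\pm1}$ and the $x_i$. They agree on the powers of $y^{2^k}$ by (8). Hence they agree on $V_{k-1}$. Since $\delta_k$ commutes with $\partial$ and with $x_1$, it is also induced by $D_k$ on $W_{k-1}$, and so on $L_{k-1}$. The kernel on $R_{k-1}$ is $R_{k-1}\cap R_k[a^{-1}]$, which equals $R_k$ by Lemma 2.1(2). ∎

Put $N_k=R_k/D_kR_{k-1}$.

**Lemma 4.2.** *The element $\zeta_1^{2^k}/a^{c_k}\in W_{k-1}$ lies in $W_k$. Let $\omega_k$ be its class in $L_k$. If $\tilde r\in\mathbb H(X_k)$ lifts $r\in R_k$, then $\bar v_k\tilde r=r\omega_k$. There is an exact sequence of $R_k$-modules*
$$0\to N_k\xrightarrow{\ \omega_k\ }L_k\xrightarrow{\ \iota\ }L_{k-1}\xrightarrow{D_k}L_k\to0. \tag{11}$$

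*Proof.* Smash $X_k\to X_{k-1}\to\Sigma^{1+c_k\rho}X_k$ with $S^0\to\tilde EC_2\to\Sigma EC_{2+}$. In each twist, take mod 2 chains on the fixed points. We may model the result by a $3\times3$ diagram of chain complexes with short exact rows and columns. Write its rows as
$$\mathcal H'\to\mathcal H\to\mathcal H'',\qquad\mathcal V'\to\mathcal V\to\mathcal V'',\qquad\mathcal W'\to\mathcal W\to\mathcal W''.$$

Represent $\tilde r$ by a cycle $h''\in\mathcal H''$. By (10) we have $D_k(r\zeta_1^{2^k}/a^{c_k})=r$. So we can represent $r\zeta_1^{2^k}/a^{c_k}$ by a cycle $s\in\mathcal V$ whose image in $\mathcal V''$ is $h''$. The image of $s$ in $\mathcal W$ is then a cycle $w\in\mathcal W'$. For $r=1$ this proves the first claim.

Lift $h''$ to $h\in\mathcal H$. Then $dh\in\mathcal H'$ represents $\bar v_k\tilde r$. Also $s+h\in\mathcal V'$ lifts $w$, and $d(s+h)=dh$. So $\bar v_k\tilde r$ is the image of $[w]$ under the connecting map of (7). That image is $r\omega_k$.

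Now consider the long exact sequence of (F1). The image of $\delta_k$ contains $D_kL_{k-1}=L_k$, so the cokernel of $\delta_k$ is $N_k$. Since $R_k\to R_{k-1}$ is injective, any element of $\mathbb H(X_k)$ that maps into $L_{k-1}$ lies in $L_k$. These two facts give (11). ∎

**Proof of Corollary D.** The class $\bar v_i$ maps to zero in $\pi_\star H\underline{\mathbb F}_2$. By Proposition 3.2 it acts as zero on $V_m$ and $W_m$, and so on both ends of (9). Hence $\bar v_i\bar v_j$ acts as zero on $\mathbb H(X_m)$ for all $m\le\infty$.

The image of $\bar v_i$ in $\mathbb H(X_i)$ is $\omega_i$. This is nonzero by (11), because $D_iR_{i-1}$ lies in positive twists. ∎

**Levels and leading terms.** The *level* of a nonzero $z\in L_k$ is the least $j\in\{0,\dots,k\}$ such that $z$ has nonzero image in $L_j$. We define a *leading term* $\lambda(z)$ as follows.

- If $j=0$, then $\lambda(z)$ is the image of $z$ in $L_0$.
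- If $j\ge1$, then by (11) the image of $z$ in $L_j$ is $r\omega_j$, where $r\in R_j$ is unique modulo $D_jR_{j-1}$. Choose such an $r$ and put $\lambda(z)=\bar v_jr\in R_0[\bar v_1,\bar v_2,\dots]$.

Both notions are purely algebraic.

**Lemma 4.3.** *If $z\in L_{k-1}$ has positive level, then $D_kz$ is zero or has level $k$.*

*Proof.* We may assume $k\ge2$. Let $K=\ker(L_{k-1}\to L_0)$. We must show that $\phi=\iota D_k:K\to L_{k-1}$ is zero.

Let $J_k\subset\mathbb F_2[x_0,x_1,\dots]$ be the ideal generated by the $f_{k,j}$. It annihilates $N_k$ by (10). The definition of $f_{k,j}$ and the conjugation formula give
$$f_{k,j}=a\,f_{k-1,j}^2\quad(j\le k),\qquad f_{k,k+1}=\sum_{i=1}^kx_i\,f_{k-1,k+1-i}^2 .$$
So $J_k\subset J_{k-1}^2$, and by induction $J_k\subset J_{k-1}J_{k-2}\cdots J_1$. By (11), the quotients of the level filtration of $K$ embed in $N_1,\dots,N_{k-1}$. Hence $J_kK=0$.

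The ring $R_{k-1}$ is generated over $R_k$ by the elements $\zeta_j^{2^{k+1-j}}$, so $D_kR_{k-1}\subset J_kR_{k-1}$. The Leibniz rule now shows that $\phi$ is $R_{k-1}$-linear. It is also a comodule map, by Lemma 4.1.

Under (F4), $\phi$ corresponds to a $B_{k-1}$-linear map $\bar\phi:\bar K\to\Lambda_{k-1}$, where $\bar K\subset\Lambda_{k-1}$. If $\bar\phi\ne0$, its image contains $e_{k-1}$, because (6) is perfect. This is impossible, since $\bar\phi$ lowers degree and $e_{k-1}$ has the largest degree in $\Lambda_{k-1}$. ∎

## 5. The spectral sequence

Fix $1\le m<\infty$. Let $F^tX$ denote the cover of $X$ by slices of dimension at least $2t$. The $RO(C_2)$-graded HSSS is obtained by applying $\mathbb H$ to the filtration $F^tX_m$. With the indexing of [CHR], $d_{2l+1}$ raises $t$ by $l$.

The ring $R_0$ lies in twists $\ge0$, and $L_0$ lies in twists $\le-2$. So (9) and (F3) give
$$E_2=(R_0\oplus L_0)[\bar v_1,\dots,\bar v_m].$$

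Let $\alpha,\gamma\in E_2$ have filtrations $s<t$. Write $\alpha\rightsquigarrow\gamma$ if some class in $\mathbb H(F^s/F^t)$ maps to $\alpha$ and has boundary $\gamma$. In that case $\alpha$ is a cycle for all differentials shorter than $d_{2(t-s)+1}$, the class $\gamma$ is a permanent cycle, and $d_{2(t-s)+1}\alpha=\gamma$. By (F3), this relation is preserved under multiplication by any $\bar v_i$.

We will also use that, for $k\le m$, the map $X_m\to X_k$ is an equivalence on $F^0/F^{c_{k+1}}$.

**Lemma 5.1.** *An element $z\in L_k$ of level $j$ lifts to a class in $\mathbb H(F^{c_j}X_k)$ whose image in $E_2$ is $\lambda(z)$.*

*Proof.* This is clear for $j=0$. Otherwise write $\lambda(z)=\bar v_jr$ and lift $r$ to $\tilde r\in\mathbb H(X_j)$. By Lemma 4.2, the classes $z$ and $\bar v_j\tilde r\in\mathbb H(F^{c_j}X_j)$ have the same image in $\mathbb H(X_j)$. The spectrum $F^{c_j}X_k$ is the homotopy pullback of $X_k\to X_j\leftarrow F^{c_j}X_j$. So the two classes have a common lift. ∎

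**Lemma 5.2.** *Let $1\le k\le m$. In the HSSS of $X_m$ we have*
$$r\rightsquigarrow\bar v_kD_kr\quad(r\in R_{k-1}),\qquad\lambda(z)\rightsquigarrow\bar v_k\lambda(D_kz)\quad(z\in L_{k-1},\ D_kz\ne0).$$

*Proof.* Put $c=c_k$. By (9) and Lemmas 4.1 and 5.1, both claims are cases of the following statement.

> Let $s<c$ and $t\le c$. Let $z\in\mathbb H(F^sX_{k-1})$ have image $\alpha$ in $E_2$. Suppose that $\delta_kz$ lifts to $w\in\mathbb H(F^tX_k)$, with image $\gamma$ in $E_2$. Then $\alpha\rightsquigarrow\bar v_k\gamma$.

Since $t+c<c_{k+1}$, it suffices to prove this for $m=k$. The spectra $X_k$ and $X_{k-1}$ agree modulo $F^c$, so (F1) lifts to a cofibre sequence
$$\Sigma^{c\rho}X_k\xrightarrow{\ g\ }F^sX_k\to F^sX_{k-1}.$$
Let $g'$ be the restriction of $g$ to $\Sigma^{c\rho}F^tX_k$, and let $Q$ be the cofibre of $g'$. Then $Q$ is the homotopy pullback of
$$F^sX_{k-1}\to\Sigma^{1+c\rho}X_k\leftarrow\Sigma^{1+c\rho}F^tX_k .$$
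So some class $q\in\mathbb H(Q)$ maps to $z$ and has boundary $w$.

By the universal property of slice covers, $g'$ factors through $\bar v_k:\Sigma^{c\rho}F^tX_k\to F^{t+c}X_k$. This gives a map $Q\to F^sX_k/F^{t+c}X_k$. The image of $q$ under it has boundary $\bar v_kw$, which projects to $\bar v_k\gamma$.

It remains to see that this image projects to $\alpha$. There are two maps from $Q$ to the $2s$-slice, one through $F^sX_{k-1}$ and one through $F^sX_k/F^{t+c}X_k$. They agree on $F^sX_k$. Their difference therefore factors through $\Sigma^{1+c\rho}F^tX_k$, which is slice $>2s$. So the two maps agree. ∎

### All differentials

For $0\le j\le k$, let $G_k^j\subset L_j$ be the image of the subspace of $L_k$ consisting of zero and the elements of level at least $j$. It is the $j$-th quotient of the level filtration of $L_k$. We have
$$G_j^j\supset G_{j+1}^j\supset\cdots,\qquad G_0^0=L_0,\qquad G_j^j=\omega_jN_j\quad(j\ge1).$$

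By (11), $D_k$ induces an isomorphism $L_{k-1}/\iota L_k\cong L_k$. The level filtration induces a filtration on the left side, with quotients $G_{k-1}^j/G_k^j$. On the right side it has quotients $G_k^j$. Any two finite filtrations of a vector space admit a common adapted basis. We can therefore choose a homogeneous set $Z_k\subset L_{k-1}$, projecting to a basis of $L_{k-1}/\iota L_k$, such that:

- the elements $z\in Z_k$ of level $j$ give a basis of $G_{k-1}^j/G_k^j$, for each $j<k$;
- the elements $D_kz$ of level $j$, with $z\in Z_k$, give a basis of $G_k^j$, for each $j\le k$.

Also choose a homogeneous set $U_k\subset R_{k-1}$ that projects to a basis of $R_{k-1}/R_k$. By Lemma 4.1, $D_kU_k$ is a basis of $D_kR_{k-1}$.

**Theorem 5.3.** *Let $k$ range over $1,\dots,m$, and let $\nu$ range over the monomials in $\bar v_k,\dots,\bar v_m$. The following elements together form a basis of $E_2$ for the $RO(C_2)$-graded HSSS of $X_m$:*

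- **(I)** *the pairs $\nu r$ and $\nu\bar v_kD_kr$, for $r\in U_k$;*
- **(II)** *the pairs $\nu\lambda(z)$ and $\nu\bar v_k\lambda(D_kz)$, for $z\in Z_k$;*
- **(III)** *a basis of $R_m$, and the elements $\lambda(D_mz)$ for $z\in Z_m$.*

*In each pair, the first element supports a nonzero differential that hits the second. In (I) this differential is $d_{2^{k+1}-1}$. In (II) it is $d_{2(c_k+c_i-c_j)+1}$, where $j$ and $i$ are the levels of $z$ and $D_kz$. The elements (III) give a basis of $E_\infty$.*

*The motivic HSSS of $BPGL\langle m\rangle$ is obtained by discarding the basis elements that lie in $L_0[\bar v_1,\dots,\bar v_m]$. A remaining target whose source has been discarded survives to $E_\infty$.*

*Proof.* **The elements form a basis.** Each listed element lies in $\mu L_0$ or in $\mu R_0$ for a single monomial $\mu$ in the $\bar v_i$. Fix $\mu$. Let $j\le j'$ be the two smallest indices that occur in $\mu\bar v_m^2$, counted with multiplicity.

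The listed elements in $\mu L_0$ are as follows.

- The sources (II) with $k\le j$ and $z$ of level 0. These give a basis of $L_0/G_j^0$.
- If $\mu\neq1$, the targets (II) with $k=j$ and $D_kz$ of level 0. If $\mu=1$, the elements (III) of level 0. In either case these give a basis of $G_j^0$.

In $\mu R_0$, the sources (I) with $k\le j$ give a basis of $R_0/R_j$. If $\mu=1$, the basis of $R_m$ in (III) completes it. If $\mu\ne1$, the targets (I) with $k=j$ give a basis of $D_jR_{j-1}$. In that case it remains to account for $N_j\cong G_j^j$, and the other listed elements in $\mu R_0$ are as follows.

- The sources (II) with $j<k\le j'$ and $z$ of level $j$. These give a basis of $G_j^j/G_{j'}^j$.
- If $\mu\ne\bar v_j$, the targets (II) with $k=j'$ and $D_kz$ of level $j$. If $\mu=\bar v_j$, the elements (III) of level $j$. In either case these give a basis of $G_{j'}^j$.

So the listed elements form a basis.

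**The differentials.** By Lemma 5.2, every pair $(\alpha,\gamma)$ satisfies $\alpha\rightsquigarrow\gamma$. The elements (III) are permanent cycles by (9) and Lemma 5.1.

We claim that $E_r$ has a basis consisting of (III) and the pairs whose stated differential has index at least $r$. This holds for $r=2$. Suppose it holds for some $r$. Then $d_r$ sends the source of each pair of index $r$ to its target, and it vanishes on every other basis element. So the claim holds for $r+1$.

**The motivic case.** By Heard [He], Betti realization takes the slice tower of $BPGL\langle m\rangle$ to that of $X_m$. By [CHR, Section 2.3 and Corollary 4.5], the induced map on $E_2$ is the inclusion of $R_0[\bar v_1,\dots,\bar v_m]$.

In weight $w$, that is, in twist $-w$, this subspace is exactly the part of $E_2$ of filtration $t\ge w$. Truncate both towers at $w$. This does not change the motivic spectral sequence in weight $w$, and the comparison map becomes an isomorphism on $E_2$ in that weight. So the motivic HSSS in weight $w$ is the twist $-w$ part of the spectral sequence of the filtration $F^{\max(t,w)}X_m$.

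In this spectral sequence, the relations $\alpha\rightsquigarrow\gamma$ with $\alpha$ of filtration at least $w$ still hold. All other remaining basis elements are still permanent cycles. The same induction applies. ∎

In weights at most 1 nothing is discarded, so there the two spectral sequences agree. We now show that the long differentials actually occur.

**Proposition 5.4.** *Let $1\le j<k$ and $\ell_{j-1}<n\le\ell_j$. Then $Z_k$ contains an element of level $j$ and twist $n$.*

*Proof.* Note that $\ell_i-\ell_{i-1}=c_i$, and that $a^{c_i}=f_{i,1}$ annihilates $N_i$. By (11), every element of $L_{k-1}$ of level greater than $j$ is annihilated by $a^{\ell_{k-1}-\ell_j}$. The same is then true of its image under $D_k$.

The basis monomial $e_k/a^{\ell_{k-1}-n}\in L_k$ has twist $n+c_k$. It is not annihilated by $a^{\ell_{k-1}-\ell_j}$, because $n\le\ell_j$. Since $D_kZ_k$ spans $L_k$, some $z\in Z_k$ of twist $n$ has level at most $j$. Its level is exactly $j$, because $L_{j-1}$ vanishes in twist $n$. ∎

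**Proof of Theorem B.** The pairs (I) give nonzero differentials $d_{2^{k+1}-1}$, since $R_{k-1}\ne R_k$.

A pair (II) remains in the motivic HSSS exactly when $z$ has level $j\ge1$. In that case $D_kz$ has level $k$ by Lemma 4.3. So the index of the differential is
$$2(2c_k-c_j)+1=2^{k+2}-2^{j+1}-1 .$$
By Proposition 5.4, every pair $1\le j<k\le m$ occurs.

In twist zero, level 1 does not occur, because $\ell_1=-1$. Level 2 does occur for each $k\ge3$, because $\ell_1<0\le\ell_2$. So for $m\ge3$ the longest differential in weight zero has $j=2$ and $k=m$, and its index is $2^{m+2}-9$.

Finally, $2^{m+2}-5>2^{m+1}$ for $m\ge2$, and $2^{m+2}-9>2^{m+1}$ for $m\ge3$. So the conjectured collapse at $E_{2^{m+1}}$ fails as stated. ∎

**Example 5.5 (the first counterexample).** For $m\ge2$ there is a nonzero differential in weight 1,
$$d_{11}(\bar v_1\,\zeta_1^4\zeta_2^2\zeta_3)=\bar v_2^2\,a^2x_1x_2x_3 .$$

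Indeed, (3) gives $\zeta_1^2\equiv x_2/x_1$ modulo $a$. Hence $\omega_1=e_1$ and $a^2x_1x_2x_3\,\omega_2=e_2$. In twist $-1$, the map $D_2$ is a $P_2$-linear surjection $P_1e_1\to P_2e_2$. The top $P_2$-basis element of the source is $\zeta_1^4\zeta_2^2\zeta_3e_1$, of degree 18. Since $D_2$ lowers degree by 4 and $e_2$ has degree 14, all the lower basis elements map to zero. So the top one maps to $e_2$, and Theorem 5.3 gives the differential.

**Example 5.6 (height 3, weight zero).** For $k=3$, the sequence (11) includes the exact sequence
$$0\to(N_3)_7\to(L_3)_0\to(L_2)_0\xrightarrow{D_3}(L_3)_7\to0 .$$
The last three terms are free over $P_3$, of ranks $289$, $16\cdot9=144$ and $\dim(B_3)_2=14$. So the first has rank 159.

The page $E_{16}$ therefore has four nonzero lines in weight zero:

| line | $1$ | $\bar v_2$ | $\bar v_3$ | $\bar v_3^2$ |
|---|---|---|---|---|
| rank of $E_{16}$ over $P_3$ | 1 | 144 | 159 | 14 |
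| rank of $E_\infty$ over $P_3$ | 1 | 130 | 159 | 0 |

The differential $d_{23}$ is the surjection $D_3$ from the second line to the fourth. By (6), the generators of the fourth line lie in stems
$$40,\ 44,\ 46,\ 47,\ 48,\ 52,\ 54,\ 55,\ 56,\ 58,\ 59,\ 60,\ 61,\ 62 .$$

The rank 159 agrees with the machine computation in [CHR, Section 5.3]. On the $\bar v_3^2$ line, that computation lists only the first five of these generators, and [CHR] concludes that $d_{23}=0$. The correct rank of $E_\infty$ over $P_3$ is 290, in place of the rank $165+144=309$ given by [CHR, Theorem 1.11].
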